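\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bO}{\mathbf{0}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

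\begin{document}

\title[A short proof of the rank-dependent ${\rm KS}_r$ bound]{A short proof of the rank-dependent bound in Weaver's ${\rm KS}_r$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem with which Marcus, Spielman and Srivastava solved the Kadison-Singer problem was extended to matrices of any rank by Cohen and by Br\"and\'en. Xu, Xu and Zhu then lowered its bound to $(\sqrt{1-\varepsilon/(k-1)}+\sqrt{\varepsilon})^2$ for random matrices whose expectations have rank at most $k$ and trace at most $\varepsilon\leq (k-1)^2/k$. We give a short, self-contained proof of their theorem in this whole range. One partial fraction formula yields both the bound, through Jensen's inequality, and a good outcome, through averaging. Neither interlacing families nor $(k,m)$-characteristic polynomials are needed.
\end{abstract}
\maketitle

\section{Introduction}

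\subsection{The Kadison-Singer problem}

In 1959 Kadison and Singer \cite{KS} asked whether a pure state on the diagonal operators on $\ell^2(\mathbb{N})$ extends in only one way to a state on all bounded operators. Weaver \cite{Weaver} recast this as a question about splitting a tight frame of short vectors into $r$ parts of smaller norm, his conjecture ${\rm KS}_r$. Marcus, Spielman and Srivastava settled it by means of the next theorem.

\begin{theorem}[{\cite[Theorem 1.4]{MSS}}]\label{th:mss}
Consider independent, finitely supported, positive semidefinite random matrices $\bW_1,\ldots,\bW_m\in\C^{d\times d}$ of rank one. If $\sum_{i}\E\bW_i=\bI_d$ and every $\E\bW_i$ has trace at most $\varepsilon$, then $\|\sum_i\bW_i\|\leq(1+\sqrt{\varepsilon})^2$ with positive probability.
\end{theorem}

As a consequence, positive semidefinite matrices of rank one and trace at most $\varepsilon$ that add up to $\bI_d$ can be divided into $r$ groups, each with a sum of norm at most $\frac1r(1+\sqrt{r\varepsilon})^2$.

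\subsection{Related work}

\subsubsection{The rank-one case}
For $r=2$ and $\varepsilon\leq\frac14$, Bownik, Casazza, Marcus and Speegle \cite{BCMS} reduced the partition bound to $\frac12(\sqrt{1-2\varepsilon}+\sqrt{2\varepsilon})^2$. Leake and Ravichandran \cite{LR} generalized this to every $r$; their result is the case $k=1$ of Corollary \ref{cor:partition} below. Tao \cite{Tao} gave an elementary treatment of the barrier estimates in \cite{MSS}.

Several proofs of Weaver's conjecture without interlacing polynomials appeared in 2026, among them \cite{AS,Bansal,EJ,Kathuria}. They aim at the order $\sqrt{\varepsilon}$ and, in most cases, at efficient algorithms. For example, the short argument in \cite{Bansal} finds a signed sum of norm below $5\sqrt{\varepsilon}$ in rank one, and below $5\sqrt{\varepsilon\log_2(2k)}$ in rank $k$. To our knowledge, these methods have not produced the constants considered here.

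\subsubsection{The higher-rank case}
Cohen \cite{Cohen} and Br\"and\'en \cite{Branden} removed the rank assumption from Theorem \ref{th:mss}; see also Bownik's proof in \cite{Bownik}. Br\"and\'en worked with general hyperbolic polynomials. When the expectations have rank at most $k$ and $\varepsilon\leq k/(k+1)$, he obtained the bound $(\sqrt{1-\varepsilon/k}+\sqrt{\varepsilon})^2$ from a sequence of higher-order correlation inequalities. Xu, Xu and Zhu \cite{XXZ} replaced $\varepsilon/k$ by $\varepsilon/(k-1)$ by extending the method of \cite{LR}. Theirs is the only earlier proof of this stronger bound that we know.

\subsection{Our contribution}
We give a new proof of the main theorem of \cite{XXZ}.

\begin{theorem}[{\cite[Theorem 1.4]{XXZ}}]\label{th:main}
Fix an integer $k\geq2$ and a number $0<\varepsilon\leq(k-1)^2/k$. Consider independent, finitely supported, positive semidefinite random matrices $\bW_1,\ldots,\bW_m\in\C^{d\times d}$. If $\sum_{i}\E\bW_i\preceq\bI_d$ and every $\E\bW_i$ has rank at most $k$ and trace at most $\varepsilon$, then with positive probability
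\[
\bigg\|\sum_{i=1}^m\bW_i\bigg\|\leq\bigg(\sqrt{1-\frac{\varepsilon}{k-1}}+\sqrt{\varepsilon}\bigg)^2 .
\]
\end{theorem}

In \cite{XXZ} the expectations add up to exactly $\bI_d$; the inequality costs nothing extra. Our proof quotes no result from the literature above. Taking $k$ large, it also proves Theorem \ref{th:mss} and Cohen's extension of it. The bound in Weaver's conjecture follows by the usual reduction from \cite{MSS}.

\begin{corollary}[{\cite[Corollary 1.5]{XXZ}}]\label{cor:partition}
Fix integers $r\geq 2$, $k\geq1$ and a number $0<\varepsilon\leq (kr-1)^2/(kr^2)$. If positive semidefinite matrices $\bX_1,\ldots,\bX_m$ of rank at most $k$ and trace at most $\varepsilon$ add up to $\bI_d$, then $\{1,\ldots,m\}$ has a partition $S_1,\ldots,S_r$ with
\[
\bigg\|\sum_{i\in S_t}\bX_i\bigg\|\leq\frac1r\bigg(\sqrt{1-\frac{r\varepsilon}{kr-1}}+\sqrt{r\varepsilon}\bigg)^2,\qquad t=1,\ldots,r.
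\]
\end{corollary}

\begin{proof}
Choose $t_1,\ldots,t_m\in\{1,\ldots,r\}$ independently and uniformly. Let $\bW_i\in\C^{rd\times rd}$ be block diagonal, with $r\bX_i$ in block $t_i$ and zeros elsewhere. Then $\E\bW_i=\bI_r\otimes\bX_i$, so Theorem \ref{th:main} applies with $kr$ and $r\varepsilon$ in place of $k$ and $\varepsilon$. For an outcome obeying its bound, take $S_t=\{i:t_i=t\}$.
\end{proof}

\subsection{Our techniques}

The proof in \cite{XXZ} rewrites the mixed characteristic polynomial of the $\E\bW_i$ as a new kind of characteristic polynomial of a $km\times km$ Gram matrix. Its largest root is bounded with the barrier estimates of \cite{LR} for the operators $\partial^{k-1}$. An outcome is then selected by interlacing families, and an inequality of Cohen and Br\"and\'en turns the root bound into a norm bound.

We go back to the first-order operators of \cite{MSS}. As in \cite{Branden}, we write them with the directional derivatives $\partial_{\bY}f(\bZ):=\frac{d}{ds}f(\bZ+s\bY)|_{s=0}$.

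\begin{definition}\label{def:p}
Given positive semidefinite $\bA_1,\ldots,\bA_m\in\C^{d\times d}$, define polynomials on $\C^{d\times d}$ by
\[
p_0:=\det,\qquad p_j:=p_{j-1}-\partial_{\bA_j}p_{j-1}\quad(1\leq j\leq m).
\]
Let $\Omega_0$ be the set of positive definite Hermitian matrices, and put
\[
\Omega_j:=\{\bX\in\Omega_{j-1}: p_j(\bX)>0\}\quad(1\leq j\leq m).
\]
\end{definition}

The first half of the proof finds a small matrix in $\Omega_m$.

\begin{theorem}\label{th:barrier}
Let $k\geq2$ and $\varepsilon>0$, and suppose that every $\bA_i$ has rank at most $k$ and trace at most $\varepsilon$. If $a,\delta>0$ satisfy
\begin{equation}\label{eq:cond}
\frac1\delta+\frac{\varepsilon}{a+\delta\varepsilon/(k-1)}\leq1,
\end{equation}
then $a\bI_d+\delta(\bA_1+\cdots+\bA_m)\in\Omega_m$.
\end{theorem}

The induction that proves this is the barrier argument of \cite{MSS}, where the condition is $1/\delta+\varepsilon/a\leq1$. We check its inductive step one pole at a time. Along the direction $\bA_j$ a barrier function has at most $k$ poles, and the inequality required for one pole involves only the other $k-1$. This is where $k-1$ comes from. The closest earlier statements are \cite[Lemma 5.4]{Branden}, which treats the same step under a different condition, and the barrier step of \cite{LR}, in which one root is also set aside.

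The second half shows that if $\bA_i=\E\bW_i$, then every $\bX\in\Omega_m$ dominates some outcome of $\sum_i\bW_i$. The inequality defining $\Omega_j$ is affine in $\bA_j$, so it still holds with some value of $\bW_j$ in place of $\bA_j$. Subtracting that value takes us from $\Omega_j$ to $\Omega_{j-1}$. Selection by averaging a barrier function goes back to Batson, Spielman and Srivastava \cite{BSS}. Here it does the work of both the interlacing families and the norm inequality of \cite{Cohen} and \cite[Theorem 5.2]{Branden}. Table \ref{tab:compare} compares the two proofs.

\begin{table}[ht]
\caption{The two proofs of Theorem \ref{th:main}}\label{tab:compare}
\small
\begin{tabular}{@{}p{0.19\textwidth}p{0.42\textwidth}p{0.31\textwidth}@{}}
\toprule
Task & In \cite{XXZ} & In this paper\\ \midrule
Use the rank & $(k,m)$-characteristic polynomials and two identities for them & $\det(\bZ+s\bA_j)$ has degree at most $k$ in $s$\\ \midrule
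Barrier step & Quoted from \cite{LR}, with added estimates for the smallest root and the initial barrier & Proposition \ref{prop:formula} and Jensen's inequality\\ \midrule
Find an outcome of small norm & Interlacing families and the norm inequality, quoted from \cite{Branden,Cohen,MSS} & Proposition \ref{prop:formula} and averaging\\ \bottomrule
\end{tabular}
\end{table}

\subsection{Organization}
Section \ref{s:pre} fixes notation and proves two classical lemmas. Section \ref{s:formula} derives the partial fraction formula. Theorems \ref{th:barrier} and \ref{th:main} are deduced from it in Sections \ref{s:barrier} and \ref{s:main}.

\section{Preliminaries}\label{s:pre}

\subsection{Notations}
The symbols $\succeq$ and $\succ$ denote the usual order on Hermitian $d\times d$ matrices. We fix $\bA_1,\ldots,\bA_m\succeq\bO$ and take $p_j$ and $\Omega_j$ from Definition \ref{def:p}. The \emph{barrier function} of $p_j$ in the direction $\bY$ is
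\[
\Phi_j^{\bY}:=\frac{\partial_{\bY}p_j}{p_j}.
\]
It is linear in $\bY$, and $\Phi_0^{\bY}(\bX)=\tr(\bX^{-1}\bY)$. Since $p_j=p_{j-1}\cdot(1-\Phi_{j-1}^{\bA_j})$ and $p_{j-1}>0$ on $\Omega_{j-1}$, we have
\begin{equation}\label{eq:omega}
\Omega_j=\{\bX\in\Omega_{j-1}:\Phi_{j-1}^{\bA_j}(\bX)<1\}.
\end{equation}
Take the logarithmic derivative of the same product in the direction $\bY$. Mixed derivatives of $\log p_{j-1}$ commute, so $\partial_{\bY}\Phi_{j-1}^{\bA_j}=\partial_{\bA_j}\Phi_{j-1}^{\bY}$, and we get
\begin{equation}\label{eq:update}
\Phi_j^{\bY}=\Phi_{j-1}^{\bY}-\frac{\partial_{\bA_j}\Phi_{j-1}^{\bY}}{1-\Phi_{j-1}^{\bA_j}}\qquad\text{on }\Omega_j.
\end{equation}

\subsection{Stability}
The first lemma is the familiar fact that $1-\partial$ preserves stability \cite{LS,MSS}. Let $\mathcal{T}$ be the set of matrices $\bX+\mathrm{i}\bH$ with $\bX$ Hermitian and $\bH\succ\bO$.

\begin{lemma}\label{lem:stable}
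If $0\leq j\leq m$, $\bZ\in\mathcal{T}$ and $\bY\succeq\bO$, then $p_j(\bZ)\neq0$ and $\im\Phi_j^{\bY}(\bZ)\leq0$.
\end{lemma}

\begin{proof}
We have $\im(\mathbf{v}^*\bZ\mathbf{v})>0$ for all $\mathbf{v}\neq\bO$, so $p_0$ has no zero in $\mathcal{T}$. Suppose that $p_j$ has none. Since $\bZ+s\bY\in\mathcal{T}$ when $\im s\geq0$, the roots $s_l$ of $s\mapsto p_j(\bZ+s\bY)$ lie in the open lower half-plane. Hence $\Phi_j^{\bY}(\bZ)=-\sum_l1/s_l$ has negative imaginary part, or equals $0$ if there are no roots. In particular it is not $1$. For $j<m$, the choice $\bY=\bA_{j+1}$ shows that $p_{j+1}$ has no zero in $\mathcal{T}$.
\end{proof}

\subsection{Partial fractions}
The second lemma is the rational case of the Nevanlinna representation.

\begin{lemma}\label{lem:pick}
Let $g$ be a rational function with real coefficients that vanishes at infinity. Suppose that $\im g\leq0$ at all but finitely many points of the open upper half-plane. Then $g(w)$ is a finite, possibly empty, sum of terms $c/(w-w_0)$ with $w_0$ real and $c>0$.
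\end{lemma}

\begin{proof}
The poles of $g$ are symmetric about the real axis. Let $w_0$ be a pole with $\im w_0\geq0$, and let $c(w-w_0)^{-\nu}$ be the leading term there. Approaching $w_0$ along rays gives $\im(ce^{-\mathrm{i}\nu\varphi})\leq0$, for all real $\varphi$ if $\im w_0>0$, and for $0<\varphi<\pi$ if $w_0$ is real. The first case is impossible. In the second, $c$ is real and $c\sin(\nu\varphi)\geq0$ on $(0,\pi)$, which forces $\nu=1$ and $c>0$. Since $g$ vanishes at infinity, it is the sum of its principal parts.
\end{proof}

\section{A formula for barrier functions}\label{s:formula}

We now describe $p_j$ and its barrier functions along a line. Formula \eqref{eq:pf} makes explicit the monotonicity and convexity used in \cite{MSS,Tao}. What matters for us is that the same numbers $y_l$ occur in \eqref{eq:factor} and \eqref{eq:pf}.

\begin{prop}\label{prop:formula}
Let $0\leq j\leq m$ and $\bX\in\Omega_j$, and let $\bA\succeq\bO$ have rank at most $n$. Then $\bX+s\bA\in\Omega_j$ for all $s\geq0$, and there are $y_1,\ldots,y_n\geq0$ such that, identically in $s$,
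\begin{equation}\label{eq:factor}
p_j(\bX+s\bA)=p_j(\bX)\prod_{l=1}^n(1+y_ls),\qquad \Phi_j^{\bA}(\bX+s\bA)=\sum_{l=1}^n\frac{y_l}{1+y_ls}.
\end{equation}
Moreover, for each $\bY\succeq\bO$ there are $c_1,\ldots,c_n\geq0$ such that
\begin{equation}\label{eq:pf}
\Phi_j^{\bY}(\bX+s\bA)=\Phi_j^{\bY}(\bX)-\sum_{l=1}^n\frac{c_l\,s}{1+y_ls}.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $j$. The claim $\bX+s\bA\in\Omega_j$ is clear for $j=0$. For $j\geq1$ it follows from \eqref{eq:omega}, because the case $j-1$ gives $\bX+s\bA\in\Omega_{j-1}$ and $\Phi_{j-1}^{\bA_j}(\bX+s\bA)\leq\Phi_{j-1}^{\bA_j}(\bX)<1$ for $s\geq0$.

The determinant is real on Hermitian matrices, and $\partial_{\bA}^{n+1}\det=0$ because $\rank\bA\leq n$. Both properties pass to derivatives in Hermitian directions. Therefore
\[
q(s):=p_j(\bX+s\bA)\quad\text{and}\quad \tilde q(s):=(\partial_{\bY}p_j)(\bX+s\bA)
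\]
are real polynomials of degree at most $n$. As $q(0)>0$, \eqref{eq:factor} holds with some complex numbers $y_l$, possibly zero. Put $h(s):=\Phi_j^{\bY}(\bX+s\bA)=\tilde q(s)/q(s)$ and
\[
g(w):=h(0)-h(1/w)=h(0)-\frac{w^n\,\tilde q(1/w)}{q(0)\prod_{l=1}^n(w+y_l)}.
\]
This real rational function vanishes at infinity, and its poles are among the $-y_l$.

If $\im s>0$ and $q(s)\neq0$, apply Lemma \ref{lem:stable} to $\bX+s\bA+\mathrm{i}\eta\bI_d$ and let $\eta\downarrow0$. This gives $\im h(s)\leq0$, and so $\im h(\bar s)\geq0$. Since $w\mapsto1/w$ exchanges the two half-planes, $g$ satisfies the hypotheses of Lemma \ref{lem:pick}. Hence its poles are real, and $g(w)=\sum_{l=1}^nc_l/(w+y_l)$ with all $c_l\geq0$. Setting $w=1/s$ gives \eqref{eq:pf}.

It remains to see that $y_l\geq0$. For $\bY=\bA$, \eqref{eq:factor} gives $g(w)=\sum_ly_l^2/(w+y_l)$. Thus every nonzero $-y_l$ is a pole, and so is real. No $y_l$ is negative, because $q(s)>0$ for all $s\geq0$.
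\end{proof}

\section{Proof of Theorem \ref{th:barrier}}\label{s:barrier}

\begin{proof}[Proof of Theorem \ref{th:barrier}]
Put $\bB_j:=a\bI_d+\delta(\bA_1+\cdots+\bA_j)$. We show by induction on $j$ that
\begin{equation}\label{eq:inv}
\bB_j\in\Omega_j\qquad\text{and}\qquad\Phi_j^{\bY}(\bB_j)\leq\frac{\tr\bY}{a}\quad\text{for all }\bY\succeq\bO.
\end{equation}
This is clear for $j=0$. Assume it for $j-1$, and apply Proposition \ref{prop:formula} to $p_{j-1}$ with $\bX=\bB_{j-1}$, $\bA=\bA_j$ and $n=k$. Write $f(y):=y/(1+\delta y)$. At $s=0$ and at $s=\delta$, formula \eqref{eq:factor} gives
\[
\sum_{l=1}^ky_l=\Phi_{j-1}^{\bA_j}(\bB_{j-1})\leq\frac{\varepsilon}{a},\qquad \theta:=\Phi_{j-1}^{\bA_j}(\bB_j)=\sum_{l=1}^kf(y_l).
\]

The function $f$ is increasing and concave on $[0,\infty)$. Fix $l$, and apply Jensen's inequality to the other $k-1$ terms of $\theta$. Together with \eqref{eq:cond}, this yields
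\[
\theta-f(y_l)\leq(k-1)\,f\Big(\frac{\varepsilon}{a(k-1)}\Big)=\frac{\varepsilon}{a+\delta\varepsilon/(k-1)}\leq1-\frac1\delta.
\]
Therefore
\begin{equation}\label{eq:key}
1-\theta\geq\frac1\delta-f(y_l)=\frac{1}{\delta(1+\delta y_l)}>0\qquad\text{for }l=1,\ldots,k.
\end{equation}
We have $\bB_j\in\Omega_{j-1}$ by Proposition \ref{prop:formula}, and $\theta<1$, so $\bB_j\in\Omega_j$ by \eqref{eq:omega}.

Now let $\bY\succeq\bO$. Insert \eqref{eq:pf} and its derivative, both at $s=\delta$, into \eqref{eq:update}:
\[
\Phi_j^{\bY}(\bB_j)=\Phi_{j-1}^{\bY}(\bB_{j-1})-\sum_{l=1}^k\frac{c_l}{1+\delta y_l}\bigg(\delta-\frac{1}{(1-\theta)(1+\delta y_l)}\bigg).
\]
Every term of the sum is nonnegative by \eqref{eq:key}. This proves \eqref{eq:inv}, and the case $j=m$ contains the theorem.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:main}

The next lemma tells us which matrices can be subtracted without leaving $\Omega_j$.

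\begin{lemma}\label{lem:subtract}
If $\bX\in\Omega_j$, $\bV\succeq\bO$ and $\Phi_j^{\bV}(\bX)<1$, then $\bX-\bV\in\Omega_j$.
\end{lemma}

\begin{proof}
By \eqref{eq:pf}, $\partial_{\bA_i}\Phi_{i-1}^{\bV}(\bX)\leq0$ for $1\leq i\leq j$. Hence \eqref{eq:update} gives
\[
\tr(\bX^{-1/2}\bV\bX^{-1/2})=\Phi_0^{\bV}(\bX)\leq\Phi_1^{\bV}(\bX)\leq\cdots\leq\Phi_j^{\bV}(\bX)<1.
\]
The bound on the trace implies $\bX-\bV\succ\bO$. For $1\leq i\leq j$, apply \eqref{eq:factor} to $p_i$ with $\bA=\bV$ and $n=d$. The numbers $y_l\geq0$ add up to $\Phi_i^{\bV}(\bX)<1$, so $p_i(\bX-\bV)=p_i(\bX)\prod_l(1-y_l)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\bA_i:=\E\bW_i$, and let $a,\delta>0$ satisfy \eqref{eq:cond}. By Theorem \ref{th:barrier}, $\bX_m:=a\bI_d+\delta\sum_i\bA_i$ lies in $\Omega_m$. We choose values of $\bW_m,\ldots,\bW_1$ in this order. Given $\bX_j\in\Omega_j$, linearity and \eqref{eq:omega} give
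\[
\E\,\Phi_{j-1}^{\bW_j}(\bX_j)=\Phi_{j-1}^{\bA_j}(\bX_j)<1.
\]
So some $\bV_j$ in the support of $\bW_j$ has $\Phi_{j-1}^{\bV_j}(\bX_j)<1$. By Lemma \ref{lem:subtract}, $\bX_{j-1}:=\bX_j-\bV_j$ lies in $\Omega_{j-1}$. At the end $\bX_0\succ\bO$, that is,
\begin{equation}\label{eq:outcome}
\bV_1+\cdots+\bV_m\prec\bX_m\preceq(a+\delta)\bI_d.
\end{equation}

It remains to choose $a$ and $\delta$. Put
\[
\sigma:=\sqrt{1-\frac{\varepsilon}{k-1}}>0,\quad\tau:=\sqrt{\varepsilon},\quad\delta:=\frac{\sigma+\tau}{\sigma},\quad a_0:=\delta\Big(\sigma\tau-\frac{\varepsilon}{k-1}\Big).
\]
The hypothesis $\varepsilon\leq(k-1)^2/k$ says exactly that $(k-1)\sigma\geq\tau$, so $a_0\geq0$. Also
\[
a_0+\frac{\delta\varepsilon}{k-1}=\tau(\sigma+\tau),\qquad a_0+\delta=\delta(\sigma\tau+\sigma^2)=(\sigma+\tau)^2.
\]
At $a=a_0$ the left side of \eqref{eq:cond} is $\frac{\sigma}{\sigma+\tau}+\frac{\tau}{\sigma+\tau}=1$. Thus every $a>a_0$ is positive and satisfies \eqref{eq:cond}.

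There are only finitely many outcomes, so letting $a\downarrow a_0$ in \eqref{eq:outcome} shows that one of them has $\|\sum_i\bV_i\|\leq(\sigma+\tau)^2$. By independence, this outcome has positive probability.
\end{proof}

\begin{remark}
The mixed characteristic polynomial of $\bA_1,\ldots,\bA_m$ is $x\mapsto p_m(x\bI_d)$. For $a>a_0$ we have $(a+\delta)\bI_d\succeq\bX_m\in\Omega_m$, so $(a+\delta)\bI_d\in\Omega_m$ by Proposition \ref{prop:formula}. The polynomial is therefore positive for all $x>(\sigma+\tau)^2$. This recovers the root bound of \cite[Theorem 1.9]{XXZ} as well.
\end{remark}

\end{document}
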